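\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{nota}{Notation}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Recognising a $4$-ball one slice at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the ball theorem of Geiges and Zehmisch and of
its exact variant: a minimal symplectic cobordism having the standard
unit $3$-sphere among its convex boundary components is a $4$-ball,
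unless its concave boundary carries a Reeb orbit of period at
most~$\pi$. The analysis of the concave end is reduced to an inequality
for loops, which we apply to the slices of a holomorphic sphere.
Only closed holomorphic curves occur, and neither the
almost complex structure nor the contact form has to be generic.
\end{abstract}

\subjclass[2020]{53D35; 37J46, 57R17}

\maketitle

\section{Introduction}
A family of holomorphic curves that escapes into the concave end of a
symplectic cobordism betrays the presence of a periodic Reeb orbit.
This principle goes back to Hofer~\cite{hofe93}. The ball theorem of
Geiges and Zehmisch~\cite{geze13} is a quantitative form of it for
$4$-dimensional cobordisms with a standard $3$-sphere in the convex
boundary. It contains the classification of the minimal fillings of $S^3$
up to diffeomorphism, several cases of the Weinstein conjecture, and the
$4$-dimensional non-squeezing theorem.

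The proof in \cite{geze13} uses Eliashberg's filling by holomorphic
discs~\cite{elia90}. It involves a moduli space of Bishop discs,
bubbling analysis in the interior and at the boundary, the asymptotics of
finite energy planes, and the compactness theorem of symplectic field
theory~\cite{behwz03}. Both the almost complex structure and the contact
form are perturbed. In \cite{geze12} the same authors obtain the Reeb
orbits in all dimensions from holomorphic spheres in a capped cobordism,
and Cioba--Wendl~\cite[Section~1]{ciwe20} sketch an argument with
holomorphic planes for Liouville cobordisms. These approaches, too, rest
on~\cite{behwz03}.

Here we show that the theory of punctured curves can be dispensed with.
Cut a holomorphic sphere of area $T$ along the level sets of the
$\R$-coordinate of the concave end. The slices are loops transverse to the
contact structure, of action at most~$T$. The $\rmd\alpha$-area of the
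sphere is obtained by integrating, over the levels, the squared
$L^2$-deviation of these loops from the Reeb direction. If there is no
Reeb orbit of period at most~$T$, that deviation is bounded below by a
constant $c>0$, so the sphere cannot descend further than~$T/c$.
After this estimate, four textbook facts about closed
holomorphic spheres suffice:
\begin{itemize}
\item[-] positivity of intersections;
\item[-] the adjunction inequality;
\item[-] the local foliation around an embedded sphere of square zero;
\item[-] Gromov compactness inside a compact set.
\end{itemize}

Several of the ideas have earlier sources. Capping with $S^2\times S^2$ and
reading off coordinates from two transverse foliations is the method of
Gromov~\cite{grom85} and McDuff~\cite{mcdu90}, see
\cite[Section~9.4]{mcsa04}. Caps were used to control further boundary
components by McDuff~\cite{mcdu91}, and to find Reeb orbits
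in~\cite{geze12}, which is the closest predecessor of our set-up. The
computation that rules out bubbling is the classical one for reducible
fibres of a ruled surface. That arbitrarily deep curves of bounded energy
force a periodic orbit, even for a degenerate contact form, is known from
Albers--Fuchs--Merry~\cite[Theorem~5.3]{afm15}, who use compactness
theory for holomorphic curves; see also McLean~\cite{mcle16}.
Slicing curves by means of the coarea formula is a technique of
Fish--Hofer~\cite{fiho23,fiho22}, see also Prasad~\cite{pras21}, and the
passage from approximate to true Reeb orbits is familiar from
Rabinowitz Floer homology~\cite{cifr09}. Our contribution is to
observe that a lower bound valid for loops of arbitrarily small action
(Lemma~\ref{lem:gap}) gives the depth estimate directly, without taking a
limit of curves, and that this is all the ball theorems require of the
concave end.

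The theorems are stated in Section~\ref{section:ball}. In
Section~\ref{section:proof} we deduce them from a compactness statement.
Section~\ref{section:energy} contains the inequality for loops, and
Section~\ref{section:compact} the proof of compactness. We write
$B^4\subset D^4\subset\C^2$ for the open and the closed unit ball.

\section{The ball theorems}
\label{section:ball}
Let $(M_{\pm},\xi_{\pm}=\ker\alpha_{\pm})$ be closed contact
$3$-manifolds, possibly empty or disconnected, with the orientations
$\alpha_{\pm}\wedge\rmd\alpha_{\pm}$. Throughout, $(W,\omega)$ is a compact,
connected symplectic $4$-manifold, with the orientation~$\omega^2$,
that satisfies the hypotheses of~\cite{geze13}:
\begin{itemize}
\item[(C1)] No symplectically embedded $2$-sphere in $W$ has
self-intersection~$-1$.
\item[(C2)] The oriented boundary is
$\partial W=\overline{M}_-\sqcup M_+\sqcup S^3$.
\item[(C3)] $\omega|_{TM_-}=\rmd\alpha_-$.
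\item[(C4)] $\omega|_{\xi_+}>0$.
\item[(C5)] Near $S^3$, the manifold $(W,\omega)$ is identified with a
neighbourhood of $\partial D^4$ in $D^4$, with its standard symplectic form.
\end{itemize}

\begin{nota}
For a contact form $\alpha$, let $\inf(\alpha)\in[0,\infty]$ be the infimum
of the periods of its closed Reeb orbits, and $\inf_0(\alpha)$ the
corresponding infimum over contractible orbits. Orbits may be multiply
covered, and the infimum of the empty set is~$\infty$.
\end{nota}

\begin{thm}[Geiges--Zehmisch]
\label{thm:ball}
If $(W,\omega)$ satisfies {\rm (C1)--(C5)} and $\inf(\alpha_-)>\pi$,
then $W$ is diffeomorphic to~$D^4$.
\end{thm}

\begin{thm}[Geiges--Zehmisch]
\label{thm:exact}
Suppose that $(W,\omega)$ satisfies {\rm (C1)--(C5)}, and that
$\omega=\rmd\lambda$ with $\lambda|_{TM_-}=\alpha_-$.
If $\inf_0(\alpha_-)>\pi$, then $W$ is diffeomorphic to~$D^4$.
\end{thm}

We prove both at once, and refer to the second as the {\bf exact case}.

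\section{Proof of the ball theorems}
\label{section:proof}
Write $\alpha$, $\xi$ for $\alpha_-$, $\xi_-$, and $R$ for the Reeb vector
field of~$\alpha$. Fix a number $T$ with
\[ \pi<T<\inf(\alpha)\qquad\text{or, in the exact case,}\qquad
\pi<T<{\inf}_0(\alpha).\]

\subsection{The cap and the end}
Since $T>\pi$, the Riemann sphere $S^2=\C\cup\{\infty\}$ has a positive area
form of total area $T$ that equals $\rmd x\wedge\rmd y$ near the closed unit
disc. Equip $S^2\times S^2$, with coordinates $(z,w)$, with the sum of two
copies of this form. By (C5) we can glue the cap
$C:=(S^2\times S^2)\setminus B^4$ to $W$ and obtain a connected
symplectic manifold
\[ X:=(W\setminus M_-)\cup_{S^3}C \]
with $\partial X=M_+$. Its symplectic form is again called~$\omega$.

By (C3) and the relative Poincar\'e lemma, $\omega$ has a primitive $\lambda$
near $M_-$ with $\lambda|_{TM_-}=\alpha$; in the exact case we take the given
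one. The vector field $Y$ with $i_Y\omega=\lambda$ points into $W$
along~$M_-$, by (C2) and $i_Y\omega^2=2\lambda\wedge\omega$. Its flow defines
a collar $[0,\delta]\times M_-$ on which $\lambda=\rme^r\alpha$.
The substitution $\rme^r=\tau(s):=1+(\rme^{\delta}-1)\rme^s$ identifies
$(0,\delta)\times M_-\subset X$ with
\[ E:=(-\infty,0)\times M_-,\]
and there we have
\begin{equation}
\label{eqn:end}
\lambda=\tau\alpha,\qquad
\omega=\tau'\,\rmd s\wedge\alpha+\tau\,\rmd\alpha,\qquad
\tau>1,\quad\tau'>0.
\end{equation}
Notice that the end $E$ lies inside $W$ and that $\omega$ has not been
changed.

Choose any $\omega$-compatible almost complex structure $J$ on $X$ such that:
\begin{itemize}
\item[(J1)] Near $C$, it is the complex structure of $S^2\times S^2$.
\item[(J2)] On $E$ we have $J\partial_s=R$, and $J$ restricts to an
$s$-independent, $\rmd\alpha$-compatible complex structure on~$\xi$.
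\item[(J3)] Along $M_+$ we have $J\xi_+=\xi_+$.
\end{itemize}
The last condition can be met because $\xi_+$ is a symplectic subbundle
by~(C4).

\subsection{Holomorphic spheres}
By a {\bf sphere} we mean the image of a simple (in particular,
non-constant) $J$-holomorphic map $S^2\ra\Int X$. We use the following
standard facts, all valid without genericity assumptions on~$J$.
\begin{itemize}
\item[(F1)] Distinct spheres satisfy $S\cdot S'\geq 0$, with equality exactly
when they are disjoint. If $S\cdot S'=1$, they meet in a single point, and
transversely \cite[Theorem~2.6.3]{mcsa04}.
\item[(F2)] Every sphere satisfies $c_1(S)\leq S\cdot S+2$, with equality
exactly when it is embedded \cite[Theorem~2.6.4]{mcsa04}.
\item[(F3)] If $S$ is an embedded sphere with $S\cdot S=0$, there is a
diffeomorphism from $S^2\times\R^2$ onto an open neighbourhood of $S$ that
maps each $S^2\times\{b\}$ onto a sphere, and $S^2\times\{0\}$ onto~$S$;
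see \cite{hls97} and \cite[Proposition~2.53]{wend18}.
\item[(F4)] Let $S^{\nu}$ be a sequence of spheres in a compact set
$K\subset\Int X$, all in the same homology class~$A$, and let
$x_{\nu}\in S^{\nu}$ converge to~$x$. Then there are distinct spheres
$S_1,\ldots,S_k$, whose union is connected and contains~$x$,
and integers $m_i\geq 1$ with $\sum m_i[S_i]=A$.
\end{itemize}
Fact (F4) is Gromov compactness \cite[Theorems 5.2.2 and~5.3.1]{mcsa04},
with each non-constant component of the limit replaced by the underlying
simple curve. The theorem is stated there for compact targets, but its proof
involves only a neighbourhood of~$K$.

The cap contains the embedded spheres
\[ F_w:=S^2\times\{w\},\quad 1<|w|\leq\infty,\qquad
G_z:=\{z\}\times S^2,\quad 1<|z|\leq\infty, \]
which are disjoint from~$W$. Their homology classes $F$ and $G$ in $X$
satisfy
\[ F\cdot F=G\cdot G=0,\quad F\cdot G=1,\quad c_1(F)=c_1(G)=2,\quad
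\omega(F)=\omega(G)=T.\]

\begin{defn}
An embedded sphere is {\bf horizontal} if it represents~$F$, and
{\bf vertical} if it represents~$G$.
\end{defn}

By (F1), distinct horizontal spheres are disjoint, as are distinct vertical
ones, and each horizontal sphere meets each vertical sphere once and
transversely. The next proposition is proved in
Section~\ref{section:compact}. Since the set-up is symmetric in $z$ and~$w$,
it holds for vertical spheres as well.

\begin{prop}
\label{prop:compact}
The union $H$ of all horizontal spheres is compact.
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:ball} and~\ref{thm:exact}]
The set $H\subset\Int X$ is non-empty, open by~(F3), and compact. Hence
$H=X$. So $X$ is a closed manifold, which means that $M_{\pm}=\emptyset$.

Define $g\co X\ra S^2$ by requiring that the horizontal sphere through $x$
meet $G_{\infty}$ in the point $(\infty,g(x))$. In a neighbourhood
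$S^2\times\R^2$ as in~(F3), the surface $G_{\infty}$ is a section of the
projection to $\R^2$, transverse to the fibres. Thus $g$ is a smooth
submersion, and its fibres are the horizontal spheres. Likewise, the vertical
spheres are the fibres of a submersion $f\co X\ra S^2$, defined by
intersecting with~$F_{\infty}$. Each fibre of $f$ meets each fibre of $g$
once and transversely, so
\[ \Phi:=(f,g)\co X\lra S^2\times S^2 \]
is a diffeomorphism. Moreover,
\begin{equation}
\label{eqn:fibres}
f^{-1}(z)=G_z\quad\text{for $|z|>1$},\qquad
g^{-1}(w)=F_w\quad\text{for $|w|>1$}.
\end{equation}

Choose a smooth function $\chi$ on $[0,\infty)$ that vanishes on $[0,1]$, has
positive derivative on $(1,\infty)$, and tends to $\chi(\infty):=\infty$. Set
\[ h(z,w):=\chi(|z|)+\chi(|w|),\qquad\Omega:=\{h\leq 1\}\subset\C^2.\]
The compact domain $\Omega$ contains $D^4$ in its interior, and its boundary
is transverse to the radial vector field. Hence $\Omega\cong D^4$ and
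$\Omega\setminus B^4\cong[0,1]\times S^3$. By \eqref{eqn:fibres}, the
function $h\circ\Phi$ vanishes on $W$ and equals $h$ on~$C$. Therefore
\[ \Phi^{-1}(\Omega)=W\cup_{S^3}(\Omega\setminus B^4).\]
The left-hand side is diffeomorphic to~$D^4$, and the right-hand side is
$W$ with a collar attached.
\end{proof}

\section{The energy of a transverse loop}
\label{section:energy}
Give $M_-$ the Riemannian metric for which $R$ is a unit vector orthogonal
to~$\xi$, and $|\eta|^2=\rmd\alpha(\eta,J\eta)$ for $\eta\in\xi$.

\begin{defn}
A {\bf transverse loop} of {\bf action} $\ell>0$ is a smooth map
$\gamma\co\R/\ell\Z\ra M_-$ with $\alpha(\dot{\gamma})\equiv 1$. Its
{\bf energy} is
\[ e(\gamma):=\int_0^{\ell}|\dot{\gamma}-R|^2\,\rmd t.\]
\end{defn}

The following lemma is the only place where the assumption on the Reeb
orbits is used.

\begin{lem}
\label{lem:gap}
There is a constant $c>0$ such that $e(\gamma)\geq c$ for every transverse
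loop $\gamma$ of action at most~$T$. In the exact case, this holds for every
contractible such loop.
\end{lem}

\begin{proof}
Otherwise there are such loops $\gamma_{\nu}$, of action~$\ell_{\nu}$, with
energy $e_{\nu}\ra 0$. After passing to a subsequence we have
$\ell_{\nu}\ra\ell\in[0,T]$ and $\gamma_{\nu}(0)\ra p\in M_-$.

Suppose that $\ell=0$. Since
$|\dot{\gamma}_{\nu}|^2=1+|\dot{\gamma}_{\nu}-R|^2$, the length $L_{\nu}$ of
$\gamma_{\nu}$ satisfies $L_{\nu}^2\leq\ell_{\nu}(\ell_{\nu}+e_{\nu})$ by the
Cauchy--Schwarz inequality. So the loops shrink to~$p$. In a chart around~$p$,
subtract from $\alpha$ the $1$-form with constant coefficients that agrees
with it at $\gamma_{\nu}(0)$. This does not change the integral
over~$\gamma_{\nu}$, and the difference is of size $O(L_{\nu})$ along the
loop. Hence, with $C_1$ independent of~$\nu$,
\[ \ell_{\nu}=\int_{\gamma_{\nu}}\alpha\leq C_1L_{\nu}^2\leq
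C_1\ell_{\nu}(\ell_{\nu}+e_{\nu}).\]
Dividing by $\ell_{\nu}$ gives $1\leq C_1(\ell_{\nu}+e_{\nu})\ra 0$, which is
absurd. Thus $\ell>0$.

Let $\varphi_t$ be the Reeb flow. The path
$t\mapsto\varphi_{-t}(\gamma_{\nu}(t))$, $t\in[0,\ell_{\nu}]$, has velocity
$\rmd\varphi_{-t}(\dot{\gamma}_{\nu}-R)$, so its length is at most
$C_2\sqrt{Te_{\nu}}$, where $C_2$ bounds $\|\rmd\varphi_t\|$ for $|t|\leq T$.
These paths therefore shrink to~$p$, and the loops
$t\mapsto\gamma_{\nu}(\ell_{\nu}t)$, $t\in[0,1]$, converge uniformly to
$t\mapsto\varphi_{\ell t}(p)$. The limit is a closed Reeb orbit of period
$\ell\leq T$, homotopic to $\gamma_{\nu}$ for large~$\nu$. This contradicts
the choice of~$T$.
\end{proof}

\section{Compactness}
\label{section:compact}
We first confine the horizontal spheres to a compact set, and then exclude
bubbling.

\subsection{The concave end}
\begin{lem}
\label{lem:depth}
No horizontal sphere meets the subset $\{s<-T/c\}$ of~$E$.
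\end{lem}

\begin{proof}
Let $u\co(S^2,j)\ra(X,J)$ parametrise a horizontal sphere that meets~$E$. On
the open set $U:=u^{-1}(E)$ consider the function $a:=s\circ u$. Its sublevel
sets $\Sigma_{\sigma}:=\{a\leq\sigma\}$, $\sigma<0$, are compact. Both
$\rmd s\wedge\alpha$ and $\rmd\alpha$ are non-negative on complex lines, so
\eqref{eqn:end} gives
\begin{equation}
\label{eqn:area}
u^*\rmd\alpha\geq 0,\qquad
\int_Uu^*\rmd\alpha\leq\int_{S^2}u^*\omega=T.
\end{equation}

By (J2) we have $\alpha=-\rmd s\circ J$, hence $u^*\alpha=-\rmd a\circ j$.
At the regular points of $a$ we can therefore define a vector field $V$ by
$\rmd a(V)=0$ and $u^*\alpha(V)=1$. Then
\[ \rmd u(V)=R+\eta,\qquad\rmd u(jV)=-\partial_s+J\eta \]
with $\eta\in\xi$. Evaluation on the positive frame $(V,jV)$ shows that
$\rmd a\wedge u^*\alpha$ is a positive area form on the set of regular points,
and that
\begin{equation}
\label{eqn:slice}
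u^*\rmd\alpha=|\eta|^2\,\rmd a\wedge u^*\alpha.
\end{equation}

Let $\sigma\in(\min a,0)$ be a regular value of~$a$. The set
$\Sigma_{\sigma}$ is not empty, and it is not all of~$S^2$, because $u$
meets~$G_{\infty}$. So $\partial\Sigma_{\sigma}$ is a non-empty union of
circles, on which $V$ defines the boundary orientation. Parametrised by the
flow of~$V$, each circle is mapped by $u$ to a transverse loop $\gamma$ in
$\{\sigma\}\times M_-$ with $\dot{\gamma}-R=\eta$. By the theorem of Stokes
and \eqref{eqn:area}, the actions of these loops add up to
\[ \int_{\partial\Sigma_{\sigma}}u^*\alpha=
\int_{\Sigma_{\sigma}}u^*\rmd\alpha\leq T.\]

In the exact case we claim that the loops are contractible in~$M_-$. The form
$\omega$ is exact on a neighbourhood of $\C^2\setminus B^4$ in~$X$, and
$H^1(S^3;\R)=0$. So $\lambda$, after a modification near~$S^3$, extends to a
primitive of $\omega$ on $X\setminus(F_{\infty}\cup G_{\infty})$. Our sphere
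differs from $F_{\infty}$ and is hence disjoint from it, and there is a single
point $q\in S^2$ with $u(q)\in G_{\infty}$. Given a circle
in~$\partial\Sigma_{\sigma}$, let $D\subset S^2\setminus\{q\}$ be the closed
disc it bounds. The closure $Z$ of $D\setminus\Sigma_{\sigma}$ is a compact
surface, bounded by some of the circles of $\partial\Sigma_{\sigma}$ with
their orientation reversed. If $Z$ were not empty, we would have
\[ 0<\int_Zu^*\omega=\int_{\partial Z}u^*\lambda=
\tau(\sigma)\int_{\partial Z}u^*\alpha\leq 0.\]
Thus $D\subset\Sigma_{\sigma}$, and the projection of $u|_D$ to $M_-$
contracts the loop.

In either case, Lemma~\ref{lem:gap} now yields
$\int_{\partial\Sigma_{\sigma}}|\eta|^2\,u^*\alpha\geq c$. By Sard's theorem
this holds for almost every $\sigma\in(\min a,0)$. With \eqref{eqn:area},
\eqref{eqn:slice} and Fubini's theorem we conclude
\[ T\geq\int_Uu^*\rmd\alpha\geq
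\int_{\min a}^0\Bigl(\int_{\partial\Sigma_{\sigma}}|\eta|^2\,u^*\alpha\Bigr)
\,\rmd\sigma\geq c\,|\min a|.\qedhere\]
\end{proof}

\subsection{The convex boundary}
Here the usual maximum principle applies.

\begin{lem}
\label{lem:max}
{\rm (a)} There is an open neighbourhood $N$ of $M_+$ that no sphere meets.

{\rm (b)} A sphere disjoint from $F_{\infty}\cup G_{\infty}$ lies in $\Int W$.
\end{lem}

\begin{proof}
Write $\rmd^c\psi:=-\rmd\psi\circ J$. Suppose that $\psi$ is strictly
plurisubharmonic, i.e.\ $\rmd\rmd^c\psi(v,Jv)>0$ for $v\neq 0$. If $u$
parametrises a sphere, then $\psi\circ u$ is subharmonic, and strictly so off
the finite set of critical points of~$u$. Hence it has no local maximum.
Taking $\psi=|z|^2+|w|^2$ on a neighbourhood of $\C^2\setminus B^4$ in $X$
proves~(b).

For (a), let $\rho\leq 0$ be a collar coordinate with $M_+=\{\rho=0\}$.
By (J3), the kernel of $\rmd^c\rho|_{TM_+}$ is~$\xi_+$, so (C2) gives
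$\rmd\rho\wedge\rmd^c\rho\wedge\rmd\rmd^c\rho>0$ along~$M_+$. As
$\rmd\rho\wedge\rmd^c\rho$ is a positive area form on the complex line bundle
$TX|_{M_+}/\xi_+$, the form $\rmd\rmd^c\rho$ is positive on~$\xi_+$.
For large $\kappa$ it follows that
\[ \rmd\rmd^c\rme^{\kappa\rho}=\kappa\rme^{\kappa\rho}
(\rmd\rmd^c\rho+\kappa\,\rmd\rho\wedge\rmd^c\rho) \]
is positive on all complex lines along~$M_+$, and hence on a collar
$N=\{\rho>-\varepsilon\}$. Now take $\psi=\rme^{\kappa\rho}$.
\end{proof}

\subsection{Bubbling}
\begin{proof}[Proof of Proposition~\ref{prop:compact}]
By the two preceding lemmas, $H$ is contained in the compact set
\[ K:=X\setminus\bigl(N\cup\{s<-T/c\}\bigr)\subset\Int X.\]
It remains to show that every $x\in\overline{H}$ lies in~$H$. By (F4) there
are distinct spheres $S_1,\ldots,S_k$, with connected union containing~$x$,
such that $F=\sum m_i[S_i]$, $m_i\geq 1$.

Each $S_i$ differs from some $F_w$ and from some~$G_z$, so $S_i\cdot F$ and
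$S_i\cdot G$ are non-negative by~(F1). Since $F\cdot F=0$ and $F\cdot G=1$,
we may number the spheres such that
\[ m_1=1,\qquad S_i\cdot F=0\;\;\text{for all $i$},\qquad
S_i\cdot G=0\;\;\text{for $i>1$}.\]
If $k=1$, then $S_1$ represents~$F$ and is embedded by~(F2), so $x\in H$.

Suppose that $k>1$. Then each $S_i$ meets one of the others, and from
\[ 0=S_i\cdot F=m_i\,S_i\cdot S_i+\sum_{l\neq i}m_l\,S_i\cdot S_l \]
and (F1) we get $S_i\cdot S_i\leq -1$. By (F2), therefore, $c_1(S_i)\leq 1$,
and equality forces $S_i$ to be embedded with $S_i\cdot S_i=-1$. Because
$\sum m_ic_1(S_i)=2$ and $m_1=1$, equality does hold for some $i>1$.
This sphere $S_i$ differs from $F_{\infty}$ and $G_{\infty}$, which have
square zero, and its intersection number with both vanishes. By (F1) and
Lemma~\ref{lem:max}~(b) it lies in~$\Int W$. Being $J$-holomorphic, it is
$\omega$-symplectic. This contradicts~(C1).
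\end{proof}

The proof of Theorems \ref{thm:ball} and~\ref{thm:exact} is now complete.

\begin{rem}
For the non-squeezing theorem, \cite{geze13} uses a variant in which the ball
in (C5) is replaced by an ellipsoid $\{|z|^2+|w|^2/b^2\leq 1\}$ with $b$
large. The argument above covers this as well. Give the second factor of
$S^2\times S^2$ an area form that is standard near $\{|w|\leq b\}$, and
replace $|w|$ by $|w|/b$ throughout. Horizontal spheres still have area~$T$,
so Proposition~\ref{prop:compact} holds for them and gives
$M_{\pm}=\emptyset$. For the vertical spheres, whose area is now larger,
Lemma~\ref{lem:depth} is then no longer needed, and the rest of the proof
is unchanged.
\end{rem}

\end{document}
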